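\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\wh}{\widehat}

\title{Learning Read-Once Determinants by Orienting Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial $\det(A_0+A_1y_1+\dots+A_ny_n)$ in which $A_1,\dots,A_n$ have rank one is, up to a change of representation, a \emph{read-once determinant} (ROD). Aravind, Chatterjee, Ghosh, Gurjar, Raj and Saha (2026) proved that RODs can be learned properly from black-box access in randomized polynomial time and in deterministic quasi-polynomial time. They proved the same for the black-box \emph{Principal Minor Assignment Problem} (PMAP), where the input is $\det(A+\diag(y_1,\dots,y_n))$. Their proof rests on Loewy's theorem, the theory of cuts of a matrix, and a black-box cut-finding algorithm.

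We give a short proof of their main theorem that uses none of these. After a normalization, the black box reveals each pair of opposite entries of an unknown matrix, but not which entry is which. A local search makes the matrix \emph{stable}, a condition on its pattern of equal entries that survives Schur complementation. For a stable matrix it suffices to order the pairs correctly within every triple of indices, and a greedy rule from the theory of transitive orientations does so. Beyond basic linear algebra, we use only the Polynomial Identity Lemma and, for the derandomization, the known hitting set for RODs.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

To \emph{learn} a class of arithmetic circuits is to construct a circuit for an unknown polynomial of the class, given only the ability to evaluate the polynomial. The learner is \emph{proper} if its output lies in the same class. Efficient proper learners are scarce; sparse polynomials~\cite{KS01} and read-once formulas~\cite{BHH95} are two standard examples. Aravind, Chatterjee, Ghosh, Gurjar, Raj and Saha~\cite{ACGGRS26} recently added symbolic determinants with rank-one coefficients to the list, by solving the following problem.

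\begin{problem}[Learning RODs]\label{prob:rod}
A black box evaluates $f=\det(A_0+\sum_{i=1}^nA_iy_i)$, where the $A_i$ are hidden square matrices over a field $\F$ and $A_1,\dots,A_n$ have rank one. Compute a representation of $f$ of the same form.
\end{problem}

\noindent\textbf{Read-once determinants.} An ROD is the determinant of a matrix of constants and variables in which no variable is repeated. RODs compute the same polynomials as the determinants in Problem~\ref{prob:rod}~\cite{GT20}, which explains the name. We work with the rank-one form throughout.

\medskip
\noindent\textbf{Principal Minor Assignment Problem.} PMAP asks for a matrix whose principal minors take prescribed values~\cite{GT06}. Write $Y=\diag(y_1,\dots,y_n)$. The principal minors of $A$ are the coefficients of $\det(A+Y)$, so the problem has a black-box form.

\begin{problem}[Black-box PMAP]\label{prob:pmap}
A black box evaluates $f=\det(A+Y)$ for a hidden $A\in\F^{n\times n}$. Compute $B\in\F^{n\times n}$ with $\det(B+Y)=f$.
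\end{problem}

Two matrices are \emph{principal minor equivalent} (PME) if all their corresponding principal minors agree. The difficulty in both problems is that a matrix can be PME to many essentially different matrices, so a choice that is correct on a submatrix need not extend. The solution in~\cite{ACGGRS26} analyses where this ambiguity comes from. In this work we show that one tie-breaking rule resolves it, with no such analysis.

\subsection{Our results}

Our model of computation is that of~\cite{ACGGRS26}. Field operations and queries have unit cost, and the roots of a quadratic that splits over $\F$ can be found in polynomial time. (Outside characteristic two, this means taking square roots.) We give a new proof of the main theorem of that paper.

\begin{theorem}[Main theorem]\label{thm:main}
Let $n\ge2$ and $|\F|>n^6$.
\begin{enumerate}
\item \emph{(Learning RODs)} Let $f=\det(A_0+\sum_{i=1}^nA_iy_i)$, where $A_0,\dots,A_n\in\F^{r\times r}$, the matrices $A_1,\dots,A_n$ have rank one, and $r$ is unknown. From black-box access to $f$ one can compute $B_0\in\F^{n\times n}$ and rank-one $B_1,\dots,B_n\in\F^{n\times n}$ with $f=\det(B_0+\sum_{i=1}^nB_iy_i)$.
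\item \emph{(Black-box PMAP)} From black-box access to $f=\det(A+Y)$, where $A\in\F^{n\times n}$, one can compute $B\in\F^{n\times n}$ with $f=\det(B+Y)$.
\end{enumerate}
Both tasks can be done in randomized $\poly(n)$ time with high probability, and in deterministic quasi-polynomial time.
\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}
\item For $n=1$, two queries determine $f$. If $f$ is constant, the $1\times1$ matrix $B_1$ has to be zero, so in that case ``rank one'' must be read as ``rank at most one''.
\item Randomness is used only to find one point at which certain polynomials do not vanish. Given any hitting set $H$ for RODs, our algorithm is deterministic and runs in time $\poly(n,|H|)$.
\end{enumerate}

The proof is organized around the following property.

\begin{definition}[Types and stability]\label{def:stable}
Let $U=(u_{ij})$ be a square matrix indexed by a set $V$. For $i,j,m\in V$ with $i\ne j$, the \emph{type} of the position $(i,j)$ at $m$ is
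\[
\tau^U_m(i,j)=\begin{cases}
\ast&\text{if }u_{ij}\in\{u_{im},u_{mj}\},\\
\text{the multiset }\{u_{im},u_{mj}\}&\text{otherwise.}
\end{cases}
\]
The matrix $U$ is \emph{stable} if off-diagonal positions that hold equal values have equal types at every $m\in V$.
\end{definition}

For a matrix $U$ indexed by $V$, let $\wh U=\left(\begin{smallmatrix}0&\mathbf 1^T\\ \mathbf 1&U\end{smallmatrix}\right)$ be the \emph{bordered} matrix, indexed by $\{0\}\cup V$, where $\mathbf 1$ is the all-ones vector. We write $U\approx W$ if $\wh U$ and $\wh W$ are PME. The next two theorems hold over every field.

\begin{theorem}[Sufficiency of order $4$]\label{thm:four}
If $U$ is stable and the principal minors of $\wh U$ and $\wh W$ of order at most $4$ agree, then $U\approx W$.
\end{theorem}

\begin{theorem}[PMAP for stable matrices]\label{thm:stable}
If $U$ is stable, then a matrix $W\approx U$ can be computed in deterministic polynomial time from the principal minors of $\wh U$ of order at most $4$.
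\end{theorem}

\subsection{Proof ideas}

Around any point $a$ with $f(a)\neq0$, the input has the form $f(a+z)=f(a)\det(I+M(a)Z)$ with $Z=\diag(z)$, and the small principal minors of $M(a)$ can be read from the black box. Both problems therefore amount to finding a matrix that is PME to $M(a)$, at a point $a$ of our choice.

\begin{algorithm}[H]
\caption{Learning RODs and Black-box PMAP}
\begin{algorithmic}[1]
\State Find a \emph{good} point and split $f$ into blocks (Sections~\ref{sec:blocks} and~\ref{sec:good}).
\State In each block, scale $M$ so that its first row and column consist of ones off the diagonal, and call the remaining submatrix $U$. Change one coordinate of the point at a time, for as long as this increases the number of distinct off-diagonal entries of $U$ (Section~\ref{sec:search}).
\State Compute $W\approx U$ by Algorithm~\ref{alg:orient}, and assemble the output (Section~\ref{sec:recover}).
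\end{algorithmic}
\end{algorithm}

\noindent\textbf{Reaching a stable matrix.} Moving along coordinate $m$ replaces each entry $u_{ij}$ by a rational function of one parameter. This function carries exactly two pieces of information: the value $u_{ij}$ and its type at $m$. If $U$ is not stable, some move therefore separates two equal entries. So Step~2 ends at a stable matrix.

\medskip
\noindent\textbf{Why order $4$ suffices.} The same rational function describes the Schur complement of $\wh U$ at $m$. On a stable matrix, Schur complementation thus only renames the off-diagonal values, and Theorem~\ref{thm:four} follows by induction.

\medskip
\noindent\textbf{Orienting the pairs.} The minors of order at most $3$ give each unordered pair $\{u_{ij},u_{ji}\}$, leaving one unknown bit per pair. The minors of order $4$ constrain the three bits within each triple of indices. Each constraint either is a system of parity equations or forbids a directed $3$-cycle. We solve the parity equations greedily, and show that a smallest directed $3$-cycle cannot exist in the result.

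\subsection{Comparison with previous works}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{ACGGRS26}. It reduces Problem~\ref{prob:rod} to Problem~\ref{prob:pmap} through the Isolation Lemma, and then to matrices with a ``rank-one extension'' property. It finds cuts of the hidden matrix by solving 2-SAT instances, recurses on the two sides, and reconstructs cut-free matrices along chains of cut-free submatrices. Its correctness relies on the structure theorems of Hartfiel and Loewy~\cite{HL84,Loe86} and on the cut-transpose theory of~\cite{CGGR25}. The proof below needs none of these components.

We do take several ideas from~\cite{ACGGRS26}. These are the passage to the inverse of a generically shifted matrix (which goes back to~\cite{HL84}), the detection of blocks from $2\times2$ minors, the quadratic equation for a pair of opposite entries, and the use of the hitting set of~\cite{GT20}. Above all we take the insight that minors of order $4$ suffice under a suitable genericity condition. Stability replaces their rank-one extension property, and Theorems~\ref{thm:four} and~\ref{thm:stable} are the counterparts of their results for that property. We do not reprove those results, nor their NC algorithm for testing PME.

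Section~\ref{sec:orient} adapts classical ideas on transitive orientation. Our classes of tied edges are analogues of Gallai's implication classes~\cite{Gal67}. Lemma~\ref{lem:spread} plays the part of the triangle arguments of Ghouila-Houri~\cite{GH62} and Gallai. Orienting each class according to its least edge, and arguing with a least directed triangle, is the lexicographic method of Hell and Huang~\cite{HH95}. The contribution here is the notion of stability, which makes that method applicable to the principal minors of an arbitrary matrix.

\subsection{Other related works}

Polynomial-time algorithms for PMAP were known earlier for symmetric matrices~\cite{RKT15}, and under genericity conditions for magnitude-symmetric~\cite{BU24} and for dense matrices~\cite{GT06}. Boussa\"iri and Chergui~\cite{BC16} related the principal minors of certain skew-symmetric matrices to orientations of triples, using a theorem of~\cite{BILT04}. The polynomials $\Delta_{ij}$ below are the Rayleigh differences, whose factorizations were studied by Al Ahmadieh and Vinzant~\cite{AV22}. Improving a point one coordinate at a time is in the spirit of Geelen's matrix completion algorithm~\cite{Gee99}, and the word ``stable'' is borrowed from Weisfeiler--Leman colour refinement.

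\section{Preliminaries}

We write $M[S]$ for the principal submatrix of $M$ on the index set $S$, $e_i$ for a unit vector, and $E_{ij}=e_ie_j^T$. Two matrices $M,M'$ are PME exactly when $\det(M+Y)=\det(M'+Y)$, or equivalently $\det(I+MY)=\det(I+M'Y)$. A \emph{triple} is a set of three indices.

\subsection{Expansion around a point}

Let $\calC_n$ be the set of polynomials $\det(A_0+\sum_{i=1}^n A_iy_i)$ in which $A_1,\dots,A_n$ have rank at most one. It contains the inputs of both problems. Write a nonzero $f\in\calC_n$ as $\det A(y)$, where $A(y)=A_0+PYQ$ with $P\in\F^{r\times n}$ and $Q\in\F^{n\times r}$. Define
\[
M(y)=Q\,A(y)^{-1}P,\qquad
\Delta_{ij}(y)=f(y+e_i)f(y+e_j)-f(y)f(y+e_i+e_j)\quad(i\ne j).
\]

\begin{lemma}\label{lem:expand}
Let $f(a)\ne0$ and $M=M(a)$. Then:
\begin{enumerate}
\item $f(a+z)=f(a)\det(I+MZ)$, where $Z=\diag(z)$. In particular, $f$ is multilinear, and $\det M[S]$ can be computed with $2^{|S|}$ queries.
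\item If $1+tM_{mm}\neq0$, then $f(a+te_m)\ne0$ and
$M(a+te_m)_{ij}=M_{ij}-\frac{t}{1+tM_{mm}}M_{im}M_{mj}$.
\item The polynomials $N_{ij}=f(y)M_{ij}(y)$ lie in $\calC_n$, and $\Delta_{ij}=N_{ij}N_{ji}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A(a+z)=A(a)(I+A(a)^{-1}PZQ)$, so the identity $\det(I+XX')=\det(I+X'X)$ gives the formula in~(1). The coefficient of $\prod_{i\in S}z_i$ is $f(a)\det M[S]$, and inclusion--exclusion over $z\in\{0,1\}^S$ extracts it. Part~(2) is the Sherman--Morrison formula. For~(3), a Schur complement shows that $N_{ij}=\det\left(\begin{smallmatrix}A(y)&Pe_j\\-e_i^TQ&0\end{smallmatrix}\right)$. Applying~(1) over $\F(y)$ at the point $y$ gives $\Delta_{ij}=f^2M_{ij}(y)M_{ji}(y)$.
\end{proof}

\subsection{Reorientations}

Call $W$ a \emph{reorientation} of $U$ if the two matrices have the same diagonal and $\{w_{ij},w_{ji}\}=\{u_{ij},u_{ji}\}$ for all $i\neq j$.

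\begin{lemma}\label{lem:pairs}
The principal minors of $\wh U$ of order at most $3$ determine $U$ up to reorientation. A reorientation of $U$ can be computed from them by solving one quadratic for each pair of indices.
\end{lemma}

\begin{proof}
The entries $u_{ii}$ are minors of order one, and
\[
u_{ij}u_{ji}=u_{ii}u_{jj}-\det \wh U[\{i,j\}],\qquad
u_{ij}+u_{ji}=u_{ii}+u_{jj}+\det\wh U[\{0,i,j\}].\qedhere
\]
\end{proof}

\subsection{The update function}

For elements $\alpha,c,d$ of a field $\K$, define
\[
\psi(\alpha;c,d)=\frac{\alpha-scd}{(1-sc)(1-sd)}\in\K(s).
\]
For a matrix $U$, abbreviate $u^{(m)}_{ij}=\psi(u_{ij};u_{im},u_{mj})$. The next lemma is the reason for Definition~\ref{def:stable}.

\begin{lemma}\label{lem:psi}
Let $U,W$ be matrices indexed by $V$, and let $i\ne j$ and $k\ne\ell$. Then $u^{(m)}_{ij}=w^{(m)}_{k\ell}$ if and only if $u_{ij}=w_{k\ell}$ and $\tau^U_m(i,j)=\tau^W_m(k,\ell)$.
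\end{lemma}

\begin{proof}
The value of $\psi(\alpha;c,d)$ at $s=0$ is $\alpha$, and clearing denominators verifies that
\[
\psi(\alpha;c,d)=\frac{\alpha}{1-s\alpha}-\frac{s}{1-s\alpha}\cdot\frac{(\alpha-c)(\alpha-d)}{(1-sc)(1-sd)}.
\]
The last fraction is zero exactly when $\alpha\in\{c,d\}$. Otherwise its value at $s=0$ is its numerator. It then determines its denominator, and hence the multiset $\{c,d\}$. Conversely, $\alpha$ and $\{c,d\}$ determine the fraction.
\end{proof}

\subsection{Hitting sets}

A \emph{hitting set} for $\calC_n$ is a set of points on which no nonzero member of $\calC_n$ vanishes identically. The matrix size plays no role here: by Lemma~\ref{lem:expand}(1), every nonzero member has a representation of size $n$. The following result is needed only for the derandomization.

\begin{theorem}[Gurjar and Thierauf~\cite{GT20}]\label{thm:GT}
There is a quasi-polynomial bound $N=N(n)$ such that, over any field with at least $N$ elements, a hitting set for $\calC_n$ can be computed in deterministic quasi-polynomial time.
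\end{theorem}

A standard descent gives the same conclusion whenever $|\F|>n^6$; see also~\cite{GRSZ26} on the question of field size. Suppose $|\F|=q<N$, and put $e=\lceil\log_qN\rceil$, so that $q^e\le N^2$. Find an irreducible $\pi\in\F[x]$ of degree $e$ by exhaustive search, and apply Theorem~\ref{thm:GT} over $\F[x]/(\pi)$. Represent each resulting point as a vector $h(x)$ of polynomials of degree less than $e$. If $g\in\calC_n$ is nonzero at this point, then $g(h(x))\in\F[x]$ is nonzero and has degree less than $ne$. So we may replace the point by the points $h(\xi)$ for $ne$ distinct values $\xi\in\F$. This requires $ne\le q$, which holds for all but finitely many $n$. For the remaining $n$, use the hitting set $\{0,1\}^n$.

\section{Learning RODs to PMAP for stable matrices}\label{sec:reduction}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:stable}. Let $f\in\calC_n$ be nonzero. Call a point $a$ \emph{good} if $f(a)\ne0$ and $\Delta_{ij}(a)\ne0$ for every $\Delta_{ij}$ that is not the zero polynomial. We assume for now that a good point $a$ is given. Section~\ref{sec:good} finds one and also treats $f=0$.

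\subsection{Splitting into blocks}\label{sec:blocks}

Write $i\sim j$ if $i=j$ or $\Delta_{ij}(a)\ne0$. For $T\subseteq[n]$, let $f_T$ be obtained from $f/f(a)$ by setting $y_i=a_i$ for all $i\notin T$.

\begin{lemma}\label{lem:blocks}
The relation $\sim$ is an equivalence relation, and $f=f(a)\prod_Tf_T$, where $T$ ranges over its classes.
\end{lemma}

\begin{proof}
Write $i\preceq j$ if $i=j$ or the rational function $M_{ij}(y)$ is nonzero. Differentiating the inverse gives $\partial M_{ij}/\partial y_k=-M_{ik}M_{kj}$, so $\preceq$ is transitive. Since $a$ is good, Lemma~\ref{lem:expand}(3) shows that $i\sim j$ holds exactly when $i\preceq j\preceq i$. Thus $\sim$ is an equivalence relation, and $M(a)$ is block triangular once its classes are suitably ordered. Now apply Lemma~\ref{lem:expand}(1).
\end{proof}

We can evaluate each $f_T$. By Lemma~\ref{lem:expand}(1), it lies in $\calC_{|T|}$ and has a representation whose matrix $M$, at the restriction of $a$, is $M(a)[T]$. All off-diagonal entries of this matrix are nonzero.

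\subsection{Moving to a stable point}\label{sec:search}

Fix a class $T$ and rename its elements $\{0\}\cup V$. In this subsection $M$ denotes the matrix of $f_T$ and $b$ ranges over $\F^T$. Call $b$ \emph{admissible} if $f_T(b)\ne0$ and, for $M=M(b)$,
\[
p_i:=M_{i0}M_{0i}=M_{00}M_{ii}-\det M[\{0,i\}]\ne0\qquad\text{for all }i\in V.
\]
This can be tested with the black box, and the restriction of $a$ is admissible. For admissible $b$, define $U=U(b)$ by $u_{ij}=M_{ij}/(M_{i0}M_{0j})$ for $i,j\in V$. Then $M$ arises from $\wh U+M_{00}E_{00}$ by scaling row $i$ by $M_{i0}$ and column $i$ by $M_{0i}$ for every $i\in V$. Hence
\begin{equation}\label{eq:scale}
\det M[S]=\det\bigl((\wh U+M_{00}E_{00})[S]\bigr)\prod_{i\in S\cap V}p_i\qquad(S\subseteq T).
\end{equation}
So the black box provides the principal minors of $\wh U$ of order at most $4$. By Lemma~\ref{lem:pairs}, we can compute the number $\nu(b)$ of distinct off-diagonal entries of $U(b)$. Fix a set $\Omega\subseteq\F$ of size $2n^4$.

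\begin{lemma}\label{lem:search}
If $b$ is admissible and $U(b)$ is not stable, then there are $m\in V$ and $t\in\Omega$ such that $b+te_m$ is admissible and $\nu(b+te_m)>\nu(b)$.
\end{lemma}

\begin{proof}
Choose $m$ at which two off-diagonal positions with equal values have different types. By Lemma~\ref{lem:psi}, more than $\nu(b)$ of the rational functions $u^{(m)}_{ij}$ with $i\ne j$ are distinct.

Suppose $1+tM_{mm}\ne0$. Put $s=tp_m/(1+tM_{mm})$ and $M'=M(b+te_m)$. For $i,j\in V$, Lemma~\ref{lem:expand}(2) gives
\[
M'_{i0}=M_{i0}(1-su_{im}),\qquad M'_{0j}=M_{0j}(1-su_{mj}),\qquad
M'_{ij}=M_{i0}M_{0j}(u_{ij}-su_{im}u_{mj}).
\]
Thus $b+te_m$ is admissible for all but at most $2n$ values of $s$. When it is admissible, the entries of $U(b+te_m)$ are the values of the functions $u^{(m)}_{ij}$ at $s$. The difference of two distinct such functions has a numerator of degree at most $3$. The map $t\mapsto s$ is injective because $p_m\neq0$. So all but at most $1+2n+3\binom{n^2}{2}<2n^4$ values of $t$ give an admissible point at which distinct functions take distinct values.
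\end{proof}

Starting from the restriction of $a$, we try all pairs $(m,t)\in V\times\Omega$ and move whenever the new point is admissible and $\nu$ increases. Since $\nu\le n^2$, the search stops after at most $n^2$ moves. By Lemma~\ref{lem:search}, it stops at a point $b$ where $U(b)$ is stable.

\subsection{Recovering the representation}\label{sec:recover}

Apply Theorem~\ref{thm:stable} to obtain $W\approx U(b)$. Let $C_T$ be the matrix $\wh W+M_{00}E_{00}$ with column $i$ multiplied by $p_i$ for each $i\in V$. Adding the same diagonal matrix to $\wh U$ and $\wh W$ keeps them PME, so~\eqref{eq:scale} shows that $C_T$ is PME to $M(b)$. Therefore $f_T=f_T(b)\det\bigl(I+C_T(Y[T]-\diag(b))\bigr)$. Multiplying over the classes, Lemma~\ref{lem:blocks} yields an explicit scalar $\gamma\ne0$, a matrix $C\in\F^{n\times n}$ and a diagonal matrix $D$ such that
\begin{equation}\label{eq:final}
f=\gamma\det\bigl(I+C(Y-D)\bigr).
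\end{equation}

\noindent\textbf{Learning RODs.} Let $\Gamma=\diag(\gamma,1,\dots,1)$, and put $B_0=\Gamma(I-CD)$ and $B_i=\Gamma CE_{ii}$. These matrices represent $f$, and each $B_i$ with $i\ge1$ has rank at most one. Suppose $B_k=0$ for some $k\geq1$. Then column $k$ of $B_0+\sum_iB_iy_i$ is a multiple of $e_k$, so the determinant does not depend on the off-diagonal entries of row $k$. Fix $j\ne k$ and replace every zero matrix among $B_1,\dots,B_n$ by $E_{kj}$. Now all of them have rank exactly one.

\medskip
\noindent\textbf{Black-box PMAP.} Here the coefficient of $y_1\cdots y_n$ in $f$ is $1$, so~\eqref{eq:final} gives $\gamma\det C=1$. Hence $f=\det(C^{-1}-D+Y)$, and we output $B=C^{-1}-D$.

\medskip
Everything so far is deterministic and takes $\poly(n)$ time.

\subsection{Finding a good point, with and without randomness}\label{sec:good}

Call $f$ and the $\Delta_{ij}$ with $i<j$ the \emph{tests}. There are at most $n^2$ of them, and each can be evaluated with at most four queries. The product $F$ of the nonzero tests has degree at most $n+2n\binom n2\le n^3$. If $f\ne0$, the good points are the points where $F$ is nonzero. So if a list of points contains a good one, we can find it by choosing a point of the list at which the most tests are nonzero. If $f$ vanishes at the chosen point, we declare $f=0$ and output $B_0=0$ and $B_1=\dots=B_n=E_{11}$.

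\medskip
\noindent\textbf{Randomized.} By the Polynomial Identity Lemma~\cite{Sch80,Zip79}, a point with independent uniform coordinates from a set of $n^6$ field elements is a zero of $F$ with probability at most $n^{-3}$. A list of $n$ such points contains a good one except with probability $n^{-3n}$. (If the chosen point is not good, the algorithm may fail; we stop it at its polynomial time bound.)

\medskip
\noindent\textbf{Deterministic.} Let $H$ be a hitting set for $\calC_n$. By Lemma~\ref{lem:expand}(3), every nonzero test is a product $g_1g_2$ of two nonzero members of $\calC_n$ (one of which may be $1$). Choose $h_1,h_2\in H$ with $g_1(h_1)\ne0$ and $g_2(h_2)\neq0$. Then the test is a nonzero polynomial of degree at most $2n$ on the line $h_1+t(h_2-h_1)$. By trying $2n+1$ values of $t$ for all pairs in $H$, we therefore find a non-root of every nonzero test.

Interpolate a curve of degree less than $n^2$ through these at most $n^2$ points. Every factor of $F$ is nonzero on the curve, so $F$ restricts to a nonzero polynomial of degree less than $n^5$. Any $n^5$ parameter values then give a list that contains a good point. The time taken is $\poly(n,|H|)$, which is quasi-polynomial by Theorem~\ref{thm:GT} and the descent that follows it.

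This proves Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:stable}. \qed

\section{Sufficiency of order $4$: Proof of Theorem~\ref{thm:four}}\label{sec:four}

For a matrix $U$ over $\K$ and $m\in V$, let $U^{(m)}$ be the matrix over $\K(s)$ with entries $u^{(m)}_{ij}$ for $i,j\in V\setminus\{m\}$.

\begin{lemma}[Pivoting]\label{lem:pivot}
Let $W$ be a reorientation of $U$. Then $U\approx W$ if and only if $U^{(m)}\approx W^{(m)}$.
\end{lemma}

\begin{proof}
Identify $\K(s)$ with $\K(y_m)$ by $s=1/(u_{mm}+y_m)$. Take the Schur complement of the entry $(m,m)$ in $\wh U+Y$. For $i,j\in V\setminus\{m\}$, its entries are
\[
(0,0):\ y_0-s,\qquad (i,0):\ 1-su_{im},\qquad (0,j):\ 1-su_{mj},\qquad
(i,j):\ u_{ij}-su_{im}u_{mj}+\delta_{ij}y_i .
\]
Divide each row $i$ by $1-su_{im}$ and each column $j$ by $1-su_{mj}$. With $q_i=(1-su_{im})(1-su_{mi})$, we obtain
\[
\det(\wh U+Y)=s^{-1}\Bigl(\prod_{i\in V\setminus\{m\}}q_i\Bigr)\det\bigl(\wh{U^{(m)}}+Y'\bigr),
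\qquad y'_0=y_0-s,\quad y'_i=y_i/q_i .
\]
The same identity holds for $W$, with the same $s$ and $q_i$. The change of variables from $Y$ to $Y'$ is invertible over $\K(s)$, which proves the lemma.
\end{proof}

From now on $U$ is stable. For an off-diagonal value $\alpha$ of $U$, let $\tau_m(\alpha)$ be the common type at $m$ of the off-diagonal positions that hold $\alpha$. Positions in row $m$ or column $m$ always have type $\ast$ at $m$. Hence
\begin{equation}\label{eq:star}
\tau_m(\alpha)=\ast\quad\text{whenever $\alpha$ occurs off the diagonal in row or column $m$ of $U$.}
\end{equation}

\begin{definition}
A reorientation $W$ of $U$ is \emph{consistent} on a triple $T$ if $\tau^W_m(i,j)=\tau_m(w_{ij})$ for all six orderings $(i,j,m)$ of $T$.
\end{definition}

The matrix $U$ is consistent on every triple, and consistency is preserved by transposing $W$.

\begin{lemma}\label{lem:consistent}
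Let $W$ be a reorientation of a stable matrix $U$, and let $S\subseteq V$. Then $W[S]\approx U[S]$ if and only if $W$ is consistent on every triple in $S$.
\end{lemma}

\begin{proof}
The submatrix $U[S]$ is stable with the same types, so we may assume $S=V$.

Suppose $W\approx U$, and let $i,j,m$ be distinct. By Lemma~\ref{lem:pivot}, $W^{(m)}\approx U^{(m)}$. By Lemma~\ref{lem:pairs}, $w^{(m)}_{ij}$ equals $u^{(m)}_{ij}$ or $u^{(m)}_{ji}$. In either case, Lemma~\ref{lem:psi} gives $\tau^W_m(i,j)=\tau_m(w_{ij})$.

For the converse we use induction on $|V|$, over all fields simultaneously. If $|V|\le1$, then $W=U$. Otherwise fix $m\in V$. By stability, consistency and Lemma~\ref{lem:psi}, there is a single injective map $\Psi$ on values such that
\[
u^{(m)}_{ij}=\Psi(u_{ij})\quad\text{and}\quad w^{(m)}_{ij}=\Psi(w_{ij})\qquad\text{for all distinct }i,j\in V\setminus\{m\}.
\]
The diagonals of $U^{(m)}$ and $W^{(m)}$ agree, because $\psi$ is symmetric in its last two arguments. So $W^{(m)}$ is a reorientation of $U^{(m)}$. Stability and consistency depend only on which off-diagonal entries are equal, and $\Psi$ does not change this. Hence $U^{(m)}$ is stable and $W^{(m)}$ is consistent on every triple. By induction $W^{(m)}\approx U^{(m)}$, and Lemma~\ref{lem:pivot} gives $W\approx U$.
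\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:pairs}, $W$ is a reorientation of $U$. The hypothesis says that $W[T]\approx U[T]$ for every triple $T$. Apply Lemma~\ref{lem:consistent} first to each triple and then to $V$.
\end{proof}

\section{PMAP for stable matrices: Proof of Theorem~\ref{thm:stable}}\label{sec:orient}

Let $U$ be stable and let $V=\{1,\dots,|V|\}$. By Lemma~\ref{lem:consistent}, our task is to find a reorientation that is consistent on every triple.

Call a pair $\{i,j\}$ an \emph{edge} if $u_{ij}\ne u_{ji}$. To \emph{flip} an edge is to exchange its two entries. Fix any linear order on the finitely many off-diagonal values of $U$. A reorientation $W$ is then described by one bit $x_e\in\F_2$ for each edge $e=\{i,j\}$ with $i<j$: we set $x_e=0$ if $w_{ij}$ precedes $w_{ji}$ in this order. The \emph{weight} of a set $S\subseteq V$ is $\sum_{i\in S}2^i$.

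\subsection{The algorithm}

\begin{algorithm}[H]
\caption{PMAP for a stable matrix}\label{alg:orient}
\textbf{Input:} The principal minors of $\wh U$ of order at most $4$, where $U$ is stable.\\
\textbf{Output:} A matrix $W\approx U$.
\begin{algorithmic}[1]
\State Compute the diagonal of $U$ and all pairs $\{u_{ij},u_{ji}\}$ (Lemma~\ref{lem:pairs}).
\State For every triple $T$, list the set $X_T$ of assignments to the edges in $T$ for which $W[T]\approx U[T]$.
\State Whenever $e\neq e'$ are edges in a triple $T$ and $x_e+x_{e'}$ is constant on $X_T$, call $e$ and $e'$ \emph{tied} and record this linear equation. Call the connected components of the relation ``tied'' \emph{classes}.
\State In each class, set $x_e=0$ for the edge $e$ of least weight, and propagate along the equations.
\State Output the reorientation $W$ described by $x$.
\end{algorithmic}
\end{algorithm}

In Step~2 there are at most eight assignments for each triple, and each is checked by comparing the principal minors of two $4\times4$ matrices. By Lemma~\ref{lem:consistent}, $X_T$ is the set of assignments that are consistent on $T$. The bits of $U$ itself satisfy all recorded equations, and so do their complements. The equations of each class therefore have exactly two solutions, which are complementary, and Step~4 is well defined. The algorithm runs in polynomial time.

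The equations alone do not guarantee consistency. For example, if $u_{ij}=1$ for $i<j$ and $u_{ij}=0$ for $i>j$, then $U$ is stable and no edges are tied, but only the reorientations that come from linear orders of $V$ are correct. This is why Step~4 makes a specific choice.

\subsection{Correctness of Algorithm~\ref{alg:orient}}

We first describe when one edge of a triple can be flipped alone. Say that $i$ and $j$ are \emph{twins} in the triple $\{i,j,m\}$ of $W$ if $w_{im}=w_{jm}$ and $w_{mi}=w_{mj}$.

\begin{lemma}\label{lem:twins}
Let a reorientation $W$ be consistent on $T=\{i,j,m\}$, and let $\{i,j\}$ be an edge.
\begin{enumerate}
\item If $i$ and $j$ are twins in $T$, then flipping $\{i,j\}$ preserves consistency on $T$. In particular, $\{i,j\}$ is not tied to any edge in $T$.
\item If flipping $\{i,j\}$ preserves consistency on $T$ and $\{i,m\}$ is an edge, then $i$ and $j$ are twins in $T$.
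\end{enumerate}
\end{lemma}

\begin{proof}
Consider the multisets $R=\{w_{im},w_{mj}\}$ and $R'=\{w_{jm},w_{mi}\}$. They are used to compute the types of $(i,j)$ and $(j,i)$ at $m$, and the flip does not change them.

(1) The four positions in $T$ that involve $m$ keep their values. Each has type $\ast$ at the remaining index of $T$, both before and after the flip. Since $R=R'$, the positions $(i,j)$ and $(j,i)$ exchange their types at $m$ along with their values.

(2) Each of the two values $w_{ij},w_{ji}$ must receive the same type from $R$ as from $R'$. If $R\ne R'$, this common type can only be $\ast$. But then $R$ and $R'$ both contain both values, and so $R=R'$ after all. As $w_{im}\ne w_{mi}$, the equality $R=R'$ gives $w_{im}=w_{jm}$ and $w_{mj}=w_{mi}$.
\end{proof}

From here on, $W$ is the output of the algorithm. Call a triple $\{i,j,k\}$ \emph{cyclic} if
\[
w_{ij}=w_{jk}=w_{ki}\ \ne\ w_{ji}=w_{kj}=w_{ik}.
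\]
This condition does not depend on how the three indices are named.

\begin{lemma}\label{lem:cyclic}
The matrix $W$ is inconsistent on a triple $T$ if and only if $T$ is cyclic. In that case no two edges in $T$ are tied.
\end{lemma}

\begin{proof}
Let $T$ be cyclic, with $w_{ij}=\alpha$ and $w_{ji}=\beta$. Then $\tau^W_k(i,j)=\{\beta,\beta\}$, whereas $\tau_k(\alpha)=\ast$ by~\eqref{eq:star}. So $W$ is inconsistent on $T$.

Conversely, let $W$ be inconsistent on $T$. The set $X_T$ is nonempty and closed under complementing all bits, since complementing is transposition. Modulo complementation, the assignments on $T$ form a vector space over $\F_2$ of dimension at most two, whose nonzero linear forms are the sums $x_e+x_{e'}$. A subset of this space with one, two or four points is an affine subspace, so it is cut out by the forms that are constant on it. But $W$ satisfies the recorded equations and lies outside $X_T$. Hence $T$ has three edges, $X_T$ consists of three of the four points, and $W$ is the fourth. No nonzero form is constant on three points, so there are no ties in $T$.

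The four points are represented by $U[T]$ and by the three results of flipping one of its edges. Two of these flips are consistent, say those of $\{i,j\}$ and $\{j,k\}$. Lemma~\ref{lem:twins}(2), applied to $U$, gives
\[
u_{ij}=u_{ik}=u_{jk}\qquad\text{and}\qquad u_{ji}=u_{ki}=u_{kj}.
\]
Up to transposition, $W[T]$ is $U[T]$ with $\{i,k\}$ flipped. So $T$ is cyclic.
\end{proof}

The key step is that cyclic triples spread along ties.

\begin{lemma}\label{lem:spread}
If $\{i,j,k\}$ is cyclic and $\{i,j\}$ is tied to $\{i,m\}$, then $m\ne k$ and $\{i,m,k\}$ is cyclic.
\end{lemma}

\begin{proof}
Put $\alpha=w_{ij}$ and $\beta=w_{ji}$. The triple $\{i,j,m\}$ contains a tie. By Lemma~\ref{lem:cyclic}, $m\neq k$ and $W$ is consistent on $\{i,j,m\}$. By Lemma~\ref{lem:twins}(1), neither $i,j$ nor $i,m$ are twins in this triple.

If $\{j,k,m\}$ were cyclic, then $w_{mj}=\alpha=w_{ij}$ and $w_{jm}=\beta=w_{ji}$, making $i,m$ twins. So $\{j,k,m\}$ is not cyclic. Suppose, for a contradiction, that $\{i,m,k\}$ is not cyclic either. Then $W$ is consistent on all three triples formed by $m$ and two of $i,j,k$. Write $(v_1,v_2,v_3)=(i,j,k)$, with subscripts modulo $3$, and put
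\[
c_t=w_{v_tm},\qquad d_t=w_{mv_t}.
\]
We show that the sequences $c$ and $d$ are both constant. This makes $i,j$ twins, which is the desired contradiction.

First, \emph{if one of the two sequences contains $\alpha$ or $\beta$, then it is constant.} By transposing $W$ and reversing the cyclic order if necessary, it is enough to consider $c_t=\alpha$. By consistency and~\eqref{eq:star}, the position $(v_t,m)$ has type $\ast$ at $v_{t-1}$. This says that $\alpha\in\{w_{v_tv_{t-1}},w_{v_{t-1}m}\}=\{\beta,c_{t-1}\}$. So $c_{t-1}=\alpha$, and repeating the step gives $c_{t-2}=\alpha$.

Next, consistency at $m$ for the positions $(v_t,v_{t+1})$ and $(v_{t+1},v_t)$ gives
\begin{align}
\{c_t,d_{t+1}\}&=\tau_m(\alpha)\qquad\text{if }\alpha\notin\{c_t,d_{t+1}\},\label{eq:alpha}\\
\{c_{t+1},d_t\}&=\tau_m(\beta)\qquad\text{if }\beta\notin\{c_{t+1},d_t\}.\label{eq:beta}
\end{align}

\emph{Case I: one of the sequences contains $\alpha$ or $\beta$.} By the same symmetries, assume that $c$ is constantly $\alpha$. If $d$ contains $\beta$, then $d$ is constant. Otherwise~\eqref{eq:beta} gives $\{\alpha,d_t\}=\tau_m(\beta)$ for all $t$, and again $d$ is constant.

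\emph{Case II: neither sequence contains $\alpha$ or $\beta$.} Now~\eqref{eq:alpha} and~\eqref{eq:beta} hold for all $t$. By~\eqref{eq:alpha}, $c$ takes at most two values, so $c_t=c_{t+1}$ for some $t$. Then~\eqref{eq:alpha} gives $d_{t+1}=d_{t+2}$, and~\eqref{eq:beta} gives $c_{t+2}=c_{t+3}=c_t$. So $c$ is constant, and by~\eqref{eq:alpha} so is $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Lemmas~\ref{lem:consistent} and~\ref{lem:cyclic}, it suffices to show that $W$ has no cyclic triple. Suppose it has one, and let $T$ be a cyclic triple of least weight. Let $e$ be one of its three edges, and write $T=e\cup\{v\}$. Applying Lemma~\ref{lem:spread} along a path of ties shows that $e'\cup\{v\}$ is a cyclic triple for every edge $e'$ in the class of $e$. By the choice of $T$, the edge $e$ has the least weight in its class, so Step~4 set $x_e=0$.

This holds for all three edges of $T$, and these edges carry the same two values. Writing $T=\{i,j,k\}$ with $i<j<k$, we conclude that $w_{ij}=w_{ik}$, both being the earlier of the two values. But $w_{ij}\ne w_{ik}$ in a cyclic triple. This contradiction proves Theorem~\ref{thm:stable}, and with it Theorem~\ref{thm:main}.
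\end{proof}

\end{document}
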